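\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\diag{{\rm diag}}
\def\rk{{\rm rk}}
\def\End{{\rm End}}
\def\Lim{{\rm lim}}

\title{Spherical conjugacy classes over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an absolutely simple algebraic group over any field $k$. We determine the elements of $G(k)$ whose conjugacy class contains a dense orbit of a minimal parabolic $k$-subgroup, and we characterize these classes by a dimension formula.
\end{abstract}

\section{Introduction}

Let $G$ be an absolutely simple algebraic group over a field $k$, and let $P$ be a minimal parabolic $k$-subgroup. In the terminology of Knop and Kr\"otz \cite{KK}, the conjugacy class of $x\in G(k)$ is \emph{$k$-spherical} if it contains a dense $P$-orbit. For algebraically closed $k$ these are the spherical classes. They were classified in \cite{CCC} over $\mathbb C$, by Carnovale \cite{Ca2} in good odd characteristic, and by Costantini \cite{Co1,Co2} in the remaining characteristics.

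Here we remove the hypothesis on $k$. Theorem \ref{main} lists the $k$-spherical classes over every field, perfect or not. Besides the classes which are spherical over the algebraic closure there are five families. The closest earlier work over a non-closed field is the classification of reductive real spherical pairs \cite{KKPS}, which covers the semisimple classes for $k=\mathbb R$.

Spherical classes are characterized by the formula $\dim\O=\ell(w_\O)+\rk(1-w_\O)$, see \cite{CCC,Ca1,Lu}. In arbitrary characteristic this was deduced from the classification in \cite[Theorem 4.1]{Co2}. Theorem \ref{formula} extends the formula to all fields. Its proof uses no classification, and it is in turn our main tool for Theorem \ref{main}.

\section{Preliminaries}

Let $K$ be an algebraic closure of $k$ and $p\ge0$ its characteristic. Varieties are identified with their $K$-points. Conjugacy classes, orbits and Jordan decompositions are taken over $K$, and \emph{spherical} means spherical over $K$. \emph{Rational} means defined over $k$. If $k$ is infinite, then $G(k)$ is dense in $G$ \cite[18.3]{Bo}. We use the notation of \cite{Ti} for Tits indices, and Bourbaki's numbering of simple roots.

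Let $G$ be connected reductive, with maximal torus $T$, Borel subgroup $B\supset T$, root system $\Phi$ and Weyl group $W$. The symbols $x_\alpha(c)$, $h_\alpha(t)$ have their usual meaning, and $\theta$ is the highest root when $G$ is simple. For $s\in T$ we put $\Phi_s=\{\alpha\in\Phi\mid\alpha(s)=1\}$. For simple $G$, this system has a base conjugate to a proper subset of the extended Dynkin diagram, see \cite[Proposition 3.1]{Co2}. We write $\O_x$ for the class of $x$, $C(x)$ for its centralizer, and $H.x$ for its orbit under conjugation by a subgroup $H$. The element $w_\O\in W$ such that $\O\cap Bw_\O B$ is dense in $\O$ satisfies $w_\O^2=1$, for every class and every $p$ \cite{CLT}.

For a cocharacter $\nu$ we put $\Lim_\nu g=\lim_{t\to0}\nu(t)g\nu(t)^{-1}$. The elements for which this limit exists form a parabolic subgroup $P(\nu)$, with Levi factor $C(\nu)$ and unipotent radical $U(\nu)$. Let $\chi:G\to T/W$ be the morphism recording the class of the semisimple part. We need two general facts.

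\begin{itemize}
\item[(F1)] A fibre of $\chi$ is a finite union of classes. It meets any reductive subgroup $M$, connected or not, in finitely many $M^\circ$-classes \cite{Gu}.
\item[(F2)] Let $\tau$ normalize a connected reductive subgroup $L$. Then $\tau$ normalizes a Borel subgroup of $L$ \cite[7.2]{St}. Let $\nu$ be the sum of the positive coroots, relative to a maximal torus of this Borel subgroup. Then $\tau_0=\Lim_\nu\tau$ exists and normalizes both the Borel subgroup and the torus. If $\tau^2\in L$, then $L.\tau_0$ is closed and $C_L(\tau_0)$ is reductive \cite[II.1.15, II.1.17]{Sp}.
\end{itemize}

We say that a class $\O$ \emph{dominates} a Levi subgroup $M$, or its root system, if $\overline\O$ contains a regular element of $M$. Unipotent classes are named after the Levi subgroups in which they are regular, and a tilde indicates short roots. In $E_7$, $(A_3A_1)''$ has base $\alpha_2,\alpha_4,\alpha_5,\alpha_7$.

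The next statements hold for every $p$. They are read from the lists of spherical classes \cite{Ca2,Co1,Co2}, and from the dimensions and closure relations of unipotent classes \cite{LS,Sp}.

\begin{itemize}
\item[(S1)] The following elements have spherical classes: elements of $GL_n$, $Sp_{2N}$, $SO_{2N}$ which are \emph{quadratic}, i.e.\ have minimal polynomial of degree at most $2$; elements $s\in T$ such that $\Phi_s$ is the set of roots killed by a homomorphism $\mathbb Z\Phi\to\{\pm1\}$; semisimple elements of $SO_{2N+1}$ with connected centralizer $GL_N$; and, for $p\ne2$, the elements $\diag(-u,1)\in SO_{2N+1}$ with $(u-1)^2=0$.
\item[(S2)] If $G$ is simply-laced or of type $B_N$, a non-spherical unipotent class dominates $A_2$ or $B_2$.
\item[(S3)] In $E_6,E_7,E_8$, the only non-spherical unipotent class not dominating $A_2A_1$ is $A_2$.
\item[(S4)] In $E_7$, a unipotent class not dominating $(A_3A_1)''$ is $A_3$ or lies in the closure of $2A_2A_1$. In particular it has dimension at most $90$. Unipotent classes of dimension at most $54$ are spherical.
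\item[(S5)] In $F_4$, the non-spherical unipotent classes of dimension at most $34$ are $A_2$, $\tilde A_2$, $A_2\tilde A_1$ and, for $p=2$, also $B_2$ and $\tilde A_2A_1$. The class $A_2\tilde A_1$ has dimension $34$.
\end{itemize}

For adjoint groups of classical, non-trialitarian type we use \cite[\S26]{KMRT}. Such a group acts projectively on its natural module $E$, of dimension $n$ over $K$. We have $\End(E)=\A\otimes_lK$, where $\A$ is a central simple algebra over $l$. Here $l=k$, except in type ${}^2\!A$, where $l/k$ is separable quadratic. Let $d$ be the index of $\A$. It is $1$ in type $B$ and a power of $2$ in types $C$ and $D$. We represent $x\in G(k)$ by an element of $\A$. In types $B,C,D$ this is a similitude of the bilinear form $b$ on $E$, which in types $B,D$ is the polar form of a quadratic form $q$.

We regard $C_2$ as $B_2$ and $D_3$ as $A_3$. If a group of type $D_4$ has an end vertex as its only distinguished vertex, we number that vertex $1$, so that $d=1$.

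A subspace of $E$ is called rational if it is the image of an element of $\A$. Rational subspaces are closed under sums, intersections, and images and preimages by elements of $\A$. \emph{Their dimensions are multiples of $d$.}

\section{The classification}

The problem is insensitive to central isogenies, and for anisotropic groups every class is $k$-spherical. So we take $G$ adjoint and isotropic.

\begin{theorem}\label{main}
Let $G$ be an isotropic, absolutely simple, adjoint group over an arbitrary field $k$, and let $x\in G(k)$. Then $\O_x$ is $k$-spherical if and only if it is spherical or $(G,x)$ occurs in Table 1.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{4.7cm}|p{6.1cm}|}
\hline
&$G$&$x$\\ \hline\hline
(a)& type $A$, $C$ or $D$, with $d\ge2$ & $x$ has an eigenspace of codimension $d$ in $E$\\ \hline
(b)& type $A$, with $n=2d$ & the minimal polynomial of $x$ has degree $3$\\ \hline
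(c)& type $B$ or $D$, with $d=1$ and Witt index $1$ & the quadratic forms $q(v)$, $b(v,xv)$, $b(v,x^2v)$ are linearly dependent\\ \hline
(d)& $F_{4,1}^{21}$, ${}^1\!E_{6,2}^{28}$, ${}^2\!E_{6,1}^{29}$, $E_{7,1}^{48}$, $E_{8,1}^{91}$ & over $K$, $x$ is a regular element with eigenvalue $1$ of a subgroup $SL_3$ generated by long root subgroups\\ \hline
(e)& $E_{7,1}^{78}$ & $x^3=1$\\ \hline
\end{tabular}

\medskip Table 1: the additional $k$-spherical classes.
\end{center}

In (d), $SL_3$ is the derived group of a Levi subgroup of type $A_2$. The lines of the table contain some spherical classes as well. If $G$ is quasi-split, then $P$ is a Borel subgroup and the table is empty. We may therefore assume that $k$ is infinite.

\medskip

We begin with some tools, for an arbitrary connected reductive group $G$ over $K$. Let $Q=P(\lambda)$, $L=C(\lambda)\supset T$, $U=U(\lambda)$ and $U^-=U(-\lambda)$. Let $w\in W$ have a representative $\dot w$ normalizing $L$. We put
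$$\Omega=Q\dot wQ,\qquad \ell_Q(w)=\dim\Omega/Q,$$
and we define $\pi:\Omega\to\dot wL$ by $\pi(u'\tau u)=\tau$ for $u',u\in U$, $\tau\in\dot wL$. Conjugation gives an isomorphism
\begin{equation}\label{slice}
(U\cap\dot wU^-\dot w^{-1})\times\dot wQ\longrightarrow\Omega .
\end{equation}
As in \cite[Theorem 5]{CCC}, it follows that
\begin{equation}\label{lower}
\dim Q.y\ \ge\ \ell_Q(w)+\dim L.\pi(y)\qquad(y\in\Omega).
\end{equation}

We call $x$, or its class, \emph{admissible} if $\O_x\subset\overline\Omega$ and $\chi\circ\pi$ is constant on $\O_x\cap\Omega$. The admissible elements form a closed subset of $G$: among the $x$ with $\O_x\subset\overline\Omega$, having two conjugates in $\Omega$ with different values of $\chi\circ\pi$ is an open condition. Since $\chi\circ\pi$ is $Q$-invariant, a class in $\overline\Omega$ with a dense $Q$-orbit is admissible.

\begin{lemma}\label{lift}
Let $x=\tau u$ be admissible, with $\tau\in\dot wL$ and $u\in U$. Let $\nu$ be a cocharacter of $L$. If $\tau\in P(\nu)$, then $u\in P(\nu)$. In particular, every torus of $C_L(\tau)$ centralizes $x$.
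\end{lemma}

The proof is in the Appendix.

We speak of the \emph{opposite case} when $w\lambda=-\lambda$, so that $\Omega$ is open. Let then $w_1$ be the involution in $wW_L$ which preserves the positive roots of $L$. We call $Q$ \emph{small} if the roots $\alpha$ with $w_1\alpha=-\alpha$ form a system of type $A_1\times\dots\times A_1$. The Weyl group of this system contains $-1$. Hence $Q$ is small if $\rk(1-w_1)=1$, or if $G$ is simply-laced and $\rk(1-w_1)\le3$. For instance, the stabilizer of a singular line in $SO_n$ is small.

\begin{proposition}\label{key}
Let $\O\cap\Omega$ be dense in $\O$. Assume that
\begin{itemize}
\item[(i)] $Q$ has a dense orbit on $\O$, or
\item[(ii)] we are in the opposite case, $Q$ is small and $\O$ is admissible.
\end{itemize}
Then $Q$ has a dense orbit on $\O$, and for $y$ in this orbit
\begin{equation}\label{dim}
\dim\O=\ell_Q(w)+\dim L.\pi(y).
\end{equation}
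In the opposite case we have moreover
\begin{equation}\label{cent}
\dim C(y)=\dim U+\dim C_L(\pi(y))\ \ge\ \dim U+\dim T^{w_1}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $B\subset Q$. Then $\Omega=Qw_\O Q$, so $\Omega=\Omega^{-1}$ and $\dot w^2\in L$. Let $X=\overline\O\cap\dot wQ$. By (\ref{slice}) this is an irreducible affine $L$-variety of dimension $\dim\O-\ell_Q(w)$. All its points are admissible.

Put $U'=U\cap\dot wU\dot w^{-1}$ and $\mu=\lambda+w\lambda$. The cocharacter $\mu$ centralizes $\dot wL$, so $X\subset C(\mu)$ by Lemma \ref{lift}. The group $U'$ stabilizes $X$ and lies in $U(\mu)$, so it acts trivially on $X$. In case (i) the group $LU'$ has a dense orbit on $X$. Hence so does $L$, and $X$ contains only one closed $L$-orbit.

We claim that $\pi|_X$ has finite fibres. Let $z\in X$, and take $\nu$, $\tau_0$ as in (F2) for $\tau=\pi(z)$. We may assume that the torus in (F2) is $T$. By Lemma \ref{lift}, $\Lim_\nu z$ exists. It lies in $F=X\cap\pi^{-1}(\tau_0)$. The points of $X$ which are isolated in their fibre form an open $L$-stable set, so it suffices to show that $F$ is finite. The reductive group $C_L(\tau_0)^\circ$ is generated by tori, so it fixes $F$ pointwise by Lemma \ref{lift}.

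In case (i), all $L$-orbits in the closed set $X\cap\pi^{-1}(L.\tau_0)$ have dimension $\dim L.\tau_0$. They are therefore closed, so there is only one. Thus $F$ is a single $C_L(\tau_0)$-orbit, and it is finite.

In case (ii), let $S=(T^{w_1})^\circ$. Then $F\subset\tau_0(U\cap C(S))$. The adjoint group of $C(S)$ is a product of copies of $PGL_2$, and $\tau_0$ represents the longest element of its Weyl group. The function ${\rm tr}^2/\det$ on the factor with positive root $\beta$ determines the $\beta$-coordinate in $U\cap C(S)$ up to sign. Since $F$ lies in one fibre of $\chi$, it is finite by (F1). This proves the claim.

By (F1), $\pi(X)$ is a finite union of $L$-orbits. Hence so is $X$, and its dense orbit $L.y$ has dimension $\dim L.\pi(y)$. This gives (\ref{dim}) and the equality in (\ref{cent}). Finally, $\chi$ has finite fibres on $\tau_0S$. So $\dim\chi(\dot wL)\ge\dim S$, and every $L$-orbit in $\dot wL$ has codimension at least $\dim S$.
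\end{proof}

For the rest of this section we are always in the opposite case. The next lemma tests a class on small Levi subgroups, as is done for finiteness of orbits in \cite{Co2} and \cite{Du}.

\begin{lemma}\label{test}
Let $M$ be a Levi subgroup of type $M_1\times A_1^j$, $j\ge0$, whose derived group contains the image of $\lambda$. Assume that $\lambda$ has a non-zero component in each factor $A_1$. Assume also that either $M_1=A_2$ and the component of $\lambda$ is a coroot, or $M_1$ is $B_2$ or $A_3=D_3$ and the component is $2e_1$. Then no admissible class dominates $M$.
\end{lemma}

\begin{proof}
Suppose that a regular element $z$ of $M$ is admissible in $G$. We may choose $\dot w\in M$, and then $z$ is admissible in $M$ by (F1). The closure of $M.z$ contains a coset $tR_u(B_M^-)$, with $t\in T$ and $B_M^-$ a Borel subgroup opposite to $B_M\subset Q\cap M$. So $M.z$ meets the open Bruhat cell of $M$. Since $Q\cap M$ is small, (\ref{cent}) shows that the semisimple rank of $M$ is at least $\dim(U\cap M)$. But it equals $\dim(U\cap M)-1$.
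\end{proof}

We return to a simple adjoint group $G$.

\begin{lemma}\label{rankone}
Let $G$ have $k$-rank $1$, and take $Q=P$. The class of any $x\in G(k)$, $x\neq1$, meets $\Omega$. If $P$ is not conjugate to $P(\theta^\vee)$, then $G(k)$ contains no long root element.
\end{lemma}

\begin{proof}
By density some $G(k)$-conjugate of $x$ lies outside $P$. It lies in $\Omega$ by the relative Bruhat decomposition. Take $\lambda$ dominant. The class of long root elements lies in $\overline{Bs_\theta B}$, so it meets $\Omega$ only if $s_\theta\lambda=-\lambda$.
\end{proof}

Let $x=su$ be a Jordan decomposition with $s\in T$. Then $\overline{\O_x}$ contains $s$. For each simple factor of $C(s)^\circ$ in which $u$ has a non-trivial component, it also contains $sx_\alpha(1)$ for some root $\alpha$ of that factor. If $G$ is simply-laced this holds for all roots of the factor, and we call them \emph{active}. A subsystem $\Psi$ of type $A_2$ is \emph{good} if $\Psi\cap\Phi_s$ is empty or equals $\{\pm\alpha\}$ with $\alpha$ active. In that case $\O_x$ dominates $\Psi$. It also dominates $\Psi\cup\{\pm\gamma\}$ for every root $\gamma\notin\Phi_s$ orthogonal to $\Psi$.

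\begin{lemma}\label{laced}
Let $G$ be simply-laced of rank at least $2$. If $s\ne1$, every active root lies in a good subsystem. If $s\neq1$ and $\O_x$ is not spherical, a good subsystem exists. Consequently, a class with a dense $P(\theta^\vee)$-orbit is spherical.
\end{lemma}

\begin{proof}
Let $\alpha$ be active. The roots not orthogonal to $\alpha$ generate $\mathbb Z\Phi$. So one of them is not in $\Phi_s$, and with $\alpha$ it spans a good subsystem.

If $s\ne1$ and there is no good subsystem, then $u=1$, and a root which is a sum of two roots outside $\Phi_s$ lies in $\Phi_s$. The function equal to $1$ on $\Phi_s$ and to $-1$ on the other roots then extends to a homomorphism on $\mathbb Z\Phi$. So $\O_x$ is spherical by (S1).

Together with (S2), this shows that every non-spherical class dominates $A_2$. Now apply Lemma \ref{test} with $\lambda=\theta^\vee$.
\end{proof}

This proves Theorem \ref{main} for the simply-laced groups which do not appear in Table 1 and have $P\subset P(\theta^\vee)$. By the list of indices in \cite{Ti}, the following subsections cover all remaining non-split groups.

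\subsection{Type $A$, and types $C$, $D$ with $d\ge2$}

Let $Q\supset P$ be the stabilizer of a rational flag $V\subset V'$ with $\dim V=\dim E/V'=d$. In types $C$ and $D$ the space $V$ is totally singular and $V'=V^\perp$. By a flag we mean one in the $G$-orbit of $(V,V')$. Over $K$ we may rescale $x$ and work in $GL(E)$, $Sp(E)$ or $SO(E)$.

Let $x\in\A$ represent a non-trivial element of $G(k)$. We first observe that a general flag satisfies
\begin{equation}\label{opp}
xV\cap V'=x^{-1}V\cap V'=0 .
\end{equation}
For $n=2d$ this is Lemma \ref{rankone}. For $n\ge3d$ take a vector $v$, singular in type $D$, which is not an eigenvector of $x$. The intersection of the spaces $V'$, over all flags with $v\in V$, is $Kv$ (in types $C,D$ this uses $d\ge2$). So $xV\not\subset V'$ for some flag, and by density for some rational flag. For such a flag $xV\cap V'$ is rational of dimension less than $d$, hence zero. The same applies to $x^{-1}$.

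For a flag satisfying (\ref{opp}) we have $E=V\oplus E_0\oplus xV$, with $E_0=V'\cap xV'$. We let $\lambda$ act on these summands with weights $1,0,-1$. Then $x=\tau u$, where $u\in U$, and $\tau$ preserves $E_0$ and exchanges $V$ and $xV$. If $x^2V\subset V+xV$, we define $\rho,\sigma\in\End(V)$ by
\begin{equation}\label{rs}
x^2v=x\rho v+\sigma v\qquad(v\in V).
\end{equation}

\begin{proposition}
The classes in lines (a) and (b) are $k$-spherical.
\end{proposition}

\begin{proof}
(a) By (S1) we may assume that $x$ is not quadratic. Let $c$ be the given eigenvalue and $g$ its minimal polynomial over $l$. Then $\dim\ker g(x)=(n-d)\deg g$, which forces $c\in l$. So $E'={\rm im}(x-c)$ and $E''=\ker(x-c)$ are rational. Since $\dim E'=d$ and $(x-c)^2\ne0$, we get $E=E'\oplus E''$. In types $C,D$ rescale $x$ to an isometry. The eigenspaces for $c$ and $c^{-1}$ have the same dimension, so $c=\pm1$ and the sum is orthogonal.

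In type $A$, a general flag consists of the graphs of maps $j:E'\to E''$ and $j':E''\to E'$ with $j'j=1$. The group $GL(E'')\subset C(x)$ is transitive on such pairs, and the stabilizer of a pair induces $GL(V'/V)$.

In types $C,D$, a general $V$ is the graph of an anti-isometric embedding $j:E'\to E''$. By Witt's theorem, $Sp(E'')$ or $SO(E'')$ has at most two orbits on these embeddings. The stabilizer of $j$ induces the connected isometry group of $E''\cap j(E')^\perp\cong V^\perp/V$.

In all types $Q/P$ is a variety of flags in $V'/V$. Hence $C(x)$ has a dense orbit on $G/P$.

(b) Let $x^3-c_1x^2+c_2x-c_3=0$. For general $V$ we have $E=V\oplus xV$, and (\ref{rs}) gives
$$\sigma=-\rho^2+c_1\rho-c_2,\qquad\sigma(\rho-c_1)=c_3 .$$
So $\rho$ satisfies a fixed cubic equation and determines $\sigma$. There are finitely many such pairs $(\rho,\sigma)$ up to conjugacy, and each determines $V$ up to $C(x)$.
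\end{proof}

\begin{proposition}
Let $n\ge3d$ and let $\O_x$ be $k$-spherical. Then $x$ is quadratic or has an eigenspace of codimension $d$.
\end{proposition}

\begin{proof}
Take a rational flag satisfying (\ref{opp}). We show that $x$ preserves $E_1=V+xV$ and $E_0$. In type $A$, the cocharacter with weight $1$ on $E_1$ and $0$ on $E_0$ centralizes $\tau$. By Lemma \ref{lift} it centralizes $x$.

In types $C,D$, let $u_1:xV\to E_0$ be the component of $u$. The rational space $V+xV+x^2V$ has dimension $2d+\rk\,u_1$, so $u_1$ is zero or injective. Apply (F2) to the factor $GL(V)$ of $L$. Since $d\ge2$, we get a cocharacter $\nu$ with $\tau\in P(\nu)$ which is trivial on $E_0$ and has a positive weight on $xV$. By Lemma \ref{lift}, $u_1$ kills the vectors of positive weight. Hence $u_1=0$, and $x$ preserves $E_1$ and $E_0=E_1^\perp$.

By density, $x^2V\subset V+xV$ now holds for every flag satisfying (\ref{opp}). Let $\zeta:V\to E_0$ be any linear map. Choose $g\in U^-$ with component $\zeta$, and put $g_t=\lambda(t)^{-1}g\lambda(t)$, $g_0=1$. On $V$ we have
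$$x^2g_t=xg_t\rho_t+g_t\sigma_t,$$
where $\rho_t,\sigma_t$ are regular at $t=0$, with values $\rho,\sigma$. Modulo $E_1$ we have $g_tv\equiv t\zeta v$. Dividing by $t$ and setting $t=0$, we obtain, for $x_0=x|_{E_0}$,
$$x_0^2\zeta=x_0\zeta\rho+\zeta\sigma\qquad\text{for all }\zeta .$$
Equivalently, $x_0^2\otimes1=x_0\otimes\rho+1\otimes\sigma$. If $x_0$ is not a scalar, then $\rho$ and $\sigma$ are scalars and $x^2=\rho x+\sigma$ on $E$. If $x_0$ is a scalar $c$, then $\sigma=c^2-c\rho$. So $x-c$ kills $E_0$ and all vectors $xv+(c-\rho)v$. It is injective on $V$, so it has rank $d$.
\end{proof}

For $d=1$ the second alternative implies the first.

\begin{proposition}
Let $n=2d$ and let $\O_x$ be $k$-spherical. Then $x$ is quadratic or occurs in line (a) or (b).
\end{proposition}

\begin{proof}
Let $f$ be the minimal polynomial of $x$ over $l$. Proper non-zero rational subspaces have dimension $d$. So $f$ has at most two irreducible factors, counted with multiplicity, and a proper linear factor gives an eigenspace of codimension $d$. In types $C,D$ let $\mu\in k$ be the multiplier of $x$. The roots of $f$ are permuted by $c\mapsto\mu/c$. If $\deg f=3$, one of them satisfies $c^2=\mu$, so $f$ has a linear factor.

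It remains to exclude the case where $\deg f\ge4$ and $f$ has no linear factor. Let $z=\dim C_{GL(E)}(x)$. If $f$ is irreducible or a square, then $E$ is free over $K[x]$ and $z=4d^2/\deg f$. If $f=f_1f_2$ with $f_1\ne f_2$, then $z=d^2/\deg f_1+d^2/\deg f_2$. Thus $z\le d^2$, with equality only if $\deg f=4$. In type $A$ we get $\dim C(x)=z-1<\dim G/P$, a contradiction.

The formulas for unipotent centralizers \cite[Theorems 3.1 and 4.2]{LS} give, in every characteristic,
$$2\dim C(x)\le z+\dim\ker(x^2-\mu)\ \text{ in type }C,\qquad 2\dim C(x)\le z\ \text{ in type }D .$$
On the other hand $\dim T^{w_1}=d/2$. So (\ref{cent}) gives $2\dim C(x)\ge d^2+2d$ in type $C$, and $2\dim C(x)\ge d^2$ in type $D$. Since $\dim\ker(x^2-\mu)\le d$, type $C$ is impossible.

In type $D$ we have $d\ge8$ by our conventions. Choose a rational $V$ in the dense $C(x)$-orbit. The inequalities above are equalities, so $\deg f=4$ and $\dim C_L(\tau)=d/2$. The map $\sigma=\tau^2|_V$ lies in the division algebra $\D\subset\End(V)$ of degree $d$ induced by $\A$.

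We claim that $e=[k(\sigma):k]\le6$. By (F2) and Lemma \ref{lift}, $x$ has a limit $\tau_0u_0$ centralized by the torus $(T^{w_1})^\circ$. The weight spaces of this torus in $E$ are planes, each spanned by two lines exchanged by $\tau_0$. Taking determinants on these planes, we see that every eigenvalue of $\sigma$ has the form $-cc'$, with $c,c'$ roots of the quartic $f$. Such an element has degree at most $6$ over $k$.

Now $\dim C_L(\tau)$ is the dimension of the isometry group of the non-degenerate form $a(v,v')=b(v,xv')$ on $V$. We have $a(v,v')=\mu^{-1}a(\sigma v',v)$. So the adjoint for $a$ induces an involution $*$ of the centralizer of $\sigma$ in $\D$, and $\sigma^*=\mu^2\sigma^{-1}$. If $\sigma^*=\sigma$, then $\sigma=\pm\mu$ and $a$ is symmetric or skew. Its isometry group then has dimension at least $d(d-1)/2$. Otherwise $*$ is of the second kind, and its unitary group has dimension $d^2/2e$. Both numbers exceed $d/2$, a contradiction.
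\end{proof}

\subsection{Types $B$ and $D$ with $d=1$}

We rescale $x$ over $K$ so that $x\in SO(E,q)$, and we put $q_i(v)=b(v,x^iv)$. Let $Q$ be the stabilizer of a singular line. The class $\O_x$ meets $\Omega$ if and only if $q_1\notin Kq$. In view of Lemma \ref{rankone}, the next statement, which involves only $K$, settles Witt index $1$.

\begin{proposition}\label{quadric}
Let $n\ge5$ and $q_1\notin Kq$. Then $Q$ has a dense orbit on $\O_x$ if and only if $q,q_1,q_2$ are linearly dependent.
\end{proposition}

\begin{proof}
The rational function $q_2/q_1$ on the quadric $G/Q$ is $C(x)$-invariant, so the condition is necessary.

Conversely, let $q_2=cq_1+c'q$. Polarizing and evaluating at $(v,x^iv)$ gives
$$q_{i+2}+q_{i-2}=c(q_{i+1}+q_{i-1})+c'q_i .$$
As $q_0=2q$ and $q_{-i}=q_i$, every $q_i$ lies in $Kq+Kq_1$. Let $v$ be singular with $q_1(v)=1$. Then the numbers $b(x^iv,x^jv)$ do not depend on $v$.

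Put $y=x^{-1}v-xv$, so that $b(y,v)=0$ and $q(y)=-q_2(v)$. The transformation
$$\varepsilon(z)=z+b(z,v)y-b(z,y)v-q(y)b(z,v)v$$
lies in the unipotent radical of the stabilizer of $Kv$, and $\varepsilon(xv)=x^{-1}v$. Hence $\tau=x\varepsilon$ exchanges $v$ and $xv$, and it is the value of $\pi(x)$ relative to $Kv$.

The quotient $\det(t-\tau)/\det(t-x)$ is a $2\times2$ determinant. Expanded in powers of $t^{-1}$, its entries involve only the numbers $b(x^iv,x^jv)$. So the characteristic polynomial of $\tau$ is independent of $v$, and $x$ is admissible. Proposition \ref{key}(ii) applies.
\end{proof}

\begin{proposition}
If the Witt index is at least $2$, every $k$-spherical class is spherical.
\end{proposition}

\begin{proof}
Type $D$ is covered by Lemma \ref{laced}, and type $B_2$ is split. Let $G$ be of type $B_N$, $N\ge3$, and let $\O_x$ be $k$-spherical, with $x=su$. Both $P(2e_1)$ and $P(\theta^\vee)$ contain $P$. By Lemma \ref{test}, $\O_x$ dominates neither $B_2$ nor $A_2$. By (S2) we may assume $s\ne1$.

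Put $t_i=e_i(s)$. Since $B_2$ is not dominated, any two $t_i\neq1$ are equal or inverse. So we may assume $t_1=\dots=t_r=c\ne1$ and $t_i=1$ for $i>r$. Since $A_2$ is not dominated, either $c=-1$ or $r\in\{1,N\}$. Thus $\O_s$ is spherical by (S1).

Let $u\neq1$, and take $\alpha\in\Phi_s$ with $sx_\alpha(1)\in\overline{\O_x}$. If $\alpha=\pm e_j$, this element is regular in the $B_2$ spanned by $e_1,e_j$. If $\alpha=\pm e_i\pm e_j$, it is regular in an $A_2$ involving a third index, unless $r=N$ and $c=-1$. Hence $p\ne2$ and $x=\diag(-u,1)$ with $u\in SO_{2N}$. If $(u-1)^2\ne0$, then $\overline{\O_x}$ contains $sx_{e_1-e_2}(1)x_{e_1+e_2}(1)$, which is regular in $B_2$. So $(u-1)^2=0$, and (S1) applies.
\end{proof}

\subsection{The indices $F_{4,1}^{21}$, ${}^1\!E_{6,2}^{28}$, ${}^2\!E_{6,1}^{29}$, $E_{7,1}^{48}$, $E_{8,1}^{91}$}

The distinguished vertices are $\{4\}$, $\{1,6\}$, $\{6\}$, $\{1\}$ in types $F_4,E_6,E_7,E_8$ respectively, and we put $m=1,2,4,8$ accordingly. We take $Q=P=P(\lambda)$, where $\lambda=\beta_1^\vee+\beta_2^\vee$ for two orthogonal long roots. All such pairs are conjugate under $W$. In $F_4$, $\lambda$ is the coroot of a short root. We have $\dim U=9m+6$. Since $\rk(1-w_1)$ is $1$ in $F_4$ and $2$ otherwise, $P$ is small.

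\begin{proposition}
The classes in line (d) are $k$-spherical.
\end{proposition}

\begin{proof}
Over $K$ there is a subsystem subgroup $G_1$ of type $B_4,D_5,D_6,D_8$ respectively, in which $\beta_{1,2}=e_1\pm e_2$ and $\lambda=2e_1$. It is isogenous to $SO_{m+8}$. Let $h=h_\alpha(t)$, with $\alpha$ a long root of $G_1$ and $t\ne\pm1$. Then $\dim G_1.h=4m+18$ and $\dim\O_h=12m+18$.

On the natural module of $G_1$, the element $h$ has eigenvalues $t,t,t^{-1},t^{-1},1,\dots,1$. So $q=q'+q''$ and $q_i=(t^i+t^{-i})q'+2q''$, and Proposition \ref{quadric} applies. By (\ref{dim}) for $G_1$, a general $y\in G_1.h$ satisfies
$$\dim L.\pi(y)\ge(4m+18)-(m+6)=3m+12 .$$
By (\ref{lower}), $\dim P.y\ge12m+18$. So $P$ has a dense orbit on $\O_h$, and $h$ is admissible.

The admissible set is closed, so it contains every element of $SL_3$ with eigenvalue $1$. Let $x$ be a regular one. Embed $SL_3$ in the subgroup $SL_4$ with roots $\pm e_i\pm e_j$, $i,j\le3$. There $x$ degenerates to a sum of two non-scalar $2\times2$ blocks, which we may attach to $\beta_1$ and $\beta_2$. Hence $\O_x$ meets $\Omega$, and Proposition \ref{key}(ii) applies.
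\end{proof}

\begin{proposition}
In types $E_6,E_7,E_8$, a $k$-spherical class which is not spherical occurs in line (d).
\end{proposition}

\begin{proof}
Let $x=su$. By Lemma \ref{test}, $\O_x$ does not dominate $A_2A_1$. If $s=1$ we use (S3).

Let $s\ne1$, and let $\Psi$ be any good subsystem. One exists by Lemma \ref{laced}. The set $\Psi^\perp$ of roots orthogonal to $\Psi$ is contained in $\Phi_s$. It is a Levi subsystem of corank $2$, and $G$ is adjoint. So $s=\diag(t_1,t_2,t_3)$ in the subgroup $SL_3$ defined by $\Psi$. The roots outside $\Psi\cup\Psi^\perp$ take the values $t_i^{\pm1}$ on $s$.

We claim that some $t_i=1$. Otherwise $\Phi_s\subset\Psi\cup\Psi^\perp$. Choose $\alpha\in\Psi$, active if $\Psi$ meets $\Phi_s$. Choose a root $\gamma\notin\Psi$ not orthogonal to $\alpha$. Then $\alpha,\gamma$ span a good subsystem $\Psi'\ne\Psi$. But $\Psi'^\perp\subset\Phi_s\cap\alpha^\perp=\Psi^\perp$, which forces $\Psi'=\Psi$. This proves the claim.

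If $u=1$, then $s$ is regular in $SL_3$ and we are done. Otherwise let $\alpha$ be any active root, and take a good $\Psi$ containing it. Then $s=\diag(t,t,t^{-2})$ with $t\ne1$. So $t=-1$, $s=h_\alpha(-1)$ and $\Phi_s=\{\pm\alpha\}\cup\alpha^\perp$. Thus every active root lies in the unique component of type $A_1$ of $\Phi_s$. Hence $x$ is conjugate to $h_\alpha(-1)x_\alpha(1)$, which is regular in $SL_3$ with eigenvalue $1$.
\end{proof}

\begin{proposition}
In type $F_4$, a $k$-spherical class which is not spherical occurs in line (d).
\end{proposition}

\begin{proof}
Let $x=su$. By Lemma \ref{test}, $\O_x$ dominates neither $\tilde A_2$ nor $B_2$. By Lemma \ref{rankone} and (\ref{cent}), $\dim C(x)\ge18$, and $x^2$ is not a long root element.

Let $s=1$. By (S5), $x$ is of type $A_2$, which occurs in (d), or of type $A_2\tilde A_1$. We exclude the latter. If $p=2$, its square is a long root element. Let $p\ne2$. The anisotropic kernel of $G$ is of type $B_3$, so by Springer's theorem on odd degree extensions it stays anisotropic over the perfect closure of $k$. Over a perfect field every rational unipotent element is conjugate into $U$ \cite{BT}. This gives $\dim\O_x\le2\dim U=30$, a contradiction.

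Let $s\neq1$. Then $\Phi_s$ is of type $B_4$, $C_3A_1$, $C_3$, $B_3$ or $A_3\tilde A_1$. The last two lie in $B_4$, and we may arrange that they do not contain $e_1$. They are then disjoint from a subsystem $\tilde A_2$ containing $e_1$, so they do not occur.

For $C_3$, the bound $\dim C(x)\ge18$ gives $u=1$. So $x=h_\alpha(t)$ with $\alpha$ long and $t\ne\pm1$, which occurs in (d).

For $C_3A_1$ and $B_4$ we have $p\ne2$ and $s^2=1$. So $u$ is not a long root element, and $u\ne1$ by (S1). For $C_3A_1$ this contradicts $\dim C(x)\ge18$. For $B_4$ the bound leaves the Jordan types $(3,1^6)$ and $(2^4,1)$. The corresponding elements are $sx_{e_1}(1)$ and $sx_{e_1+e_2}(1)x_{e_3+e_4}(1)$. They are regular in Levi subgroups of type $\tilde A_2$ and $B_2$ respectively, a contradiction.
\end{proof}

\subsection{The index $E_{7,1}^{78}$}

Here $Q=P=P(\lambda)$, where $\lambda=2\omega_7^\vee$ is conjugate to $\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee$. The group $U$ is abelian of dimension $27$, and $L$ is of type $E_6T_1$. We have $\rk(1-w_1)=3$, so $P$ is small.

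\begin{proposition}
The class of $x\in G(k)$ is $k$-spherical if and only if it is spherical or $x^3=1$.
\end{proposition}

\begin{proof}
Let $x$ have order $3$, and let $\tau u\in\O_x$ with $\tau\in\dot wL$, $u\in U$. Then
$$\tau^{-3}=(\tau^{-2}u\tau^2)(\tau^{-1}u\tau)u,$$
so $u\in U^-\tau^{-3}U^-$. Thus $u$ determines $\tau^{-3}\in\dot wL$, in an $L$-equivariant way. Since $L$ has finitely many orbits on $U$ \cite{RRS}, $\chi(\tau)$ takes finitely many values. So $x$ is admissible, and we conclude by Lemma \ref{rankone} and Proposition \ref{key}(ii).

Conversely, let $\O_x$ be $k$-spherical, with Jordan decomposition $x=su\neq1$. By (\ref{cent}), $\dim C(x)\ge31$. By Lemma \ref{test}, no admissible class dominates $(A_3A_1)''$.

The group $G$ corresponds to an Albert division algebra \cite{Ti}. Such algebras are detected by an invariant of order $3$ \cite[\S13]{Pe}, so the index of $G$ is unchanged by extensions of degree prime to $3$. We may therefore assume that every finite extension of $k$ has degree a power of $3$. Then $k$ is perfect if $p\ne3$, and one-dimensional $k$-tori are split. Simple groups of types $A_1,A_3,A_4,A_6,A_7,D_5,D_6$ are also split, see \cite[\S1]{DG}. Recall from Lemma \ref{rankone} that $G(k)$ has no root elements.

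Let $s=1$. If $p\ne3$, then $x$ is conjugate into $U$ \cite{BT}. So $\dim\O_x\le54$, and $\O_x$ is spherical. If $p=3$, then by (S4) either $x^3=1$ or $x$ is of type $A_3$. In the latter case $x^3$ is a root element, which is impossible.

Let $s\ne1$ and $H=C(s)^\circ$. This is the connected centralizer of a semisimple power of $x$, so it is defined over $k$. Its $k$-rank is at most $1$. Since $|\Phi_s|\ge24$, it has a simple factor of rank at least $3$. A factor whose type occurs at most twice is defined over $k$. It cannot be split: this would give $k$-rank at least $2$, or a rational root element. From the extended diagram, $\Phi_s$ is therefore of type $A_5$, $D_4$, $A_5A_2$ or $E_6$.

For $A_5$ and $D_4$, $H$ is a Levi subgroup with a dense orbit on $G/P$. So the general elements of $Z(H)^\circ$ are admissible. The closure of the union of their classes contains the Richardson class attached to $H$, of dimension $96$ or $102$. This contradicts (S4).

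For $A_5A_2$, $s$ has order $3$. Hence $p\ne3$ and $u$ is rational. Both factors of $H$ are inner forms of index $3$, so the multiplicities of the Jordan blocks of $u$ are divisible by $3$. If $u\ne1$, it lies in $A_5$ and has type $(2^3)$, which gives $\dim C(x)=25$. So $u=1$ and $x^3=1$.

For $E_6$, the central torus of $H$ is split. So we may assume $H=L$ and $s\in\lambda(K^*)$. Let $M$ be a Levi subgroup of type $(A_3A_1)''$ as in Lemma \ref{test}. Then $M\cap L$ is of type $2A_1$. If $u$ is neither $1$ nor a root element, $\overline{L.u}$ contains the class $2A_1$ of $E_6$. Then $\O_x$ dominates $M$, which is impossible.

Suppose that $u$ is a root element. If $p\ne3$ it is rational. If $p=3$, we note that $x$ acts on ${\rm Lie}\,U$ with minimal polynomial $(t-\alpha_7(s))^2$. So $\alpha_7(s)\in k$, and again $s$ and $u$ are rational. This is impossible. Hence $x=s$, and $\O_x$ is spherical by (S1).
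\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Final remarks}

We now state the dimension formula. It depends only on Lemma \ref{lift} and Proposition \ref{key}.

\begin{theorem}\label{formula}
Let $G$ be a connected reductive group over any field $k$, let $P=LU$ be a minimal parabolic $k$-subgroup, and let $\O$ be the class of an element of $G(k)$. There is an element $w$ of the relative Weyl group such that $\O\cap P\dot wP$ is dense in $\O$, and the following are equivalent:
\begin{itemize}
\item[(a)] $\O$ is $k$-spherical;
\item[(b)] $\dim\O\le\ell_P(w')+\dim L.\pi(y)$ for some $w'$ in the relative Weyl group and some $y\in\O\cap P\dot w'P$;
\item[(c)] $\dim\O=\ell_P(w)+\dim L.\pi(y)$ for general $y\in\O$.
\end{itemize}
\end{theorem}

\begin{proof}
If $k$ is infinite, the rational points are dense in $\O$, and $w$ exists by the relative Bruhat decomposition \cite[21.15]{Bo}. If $k$ is finite, $P$ is a Borel subgroup and $w=w_\O$ is Galois-invariant. Now (a) implies (c) by Proposition \ref{key}(i), (c) implies (b) trivially, and (b) implies (a) by (\ref{lower}).
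\end{proof}

For $k=K$ we have $L=T$ and $\dim T.\pi(y)=\rk(1-w)$. In this case the theorem is \cite[Theorem 4.1]{Co2}.

\begin{remark}
The same argument gives the equivalence of (a) and (c) for any parabolic subgroup $Q=LU$ over $K$, provided the double coset which meets $\O$ densely has a representative normalizing $L$. We make no claim when there is no such representative.
\end{remark}

\begin{remark}
Theorem \ref{main} gives the classification for every connected reductive $k$-group. Its adjoint group is a product of Weil restrictions $R_{k_i/k}G_i$, with $k_i/k$ finite separable and $G_i$ absolutely simple. The class of $(x_i)\in\prod G_i(k_i)$ is $k$-spherical if and only if the class of each $x_i$ is $k_i$-spherical.
\end{remark}

\begin{remark}
The new classes can be far from spherical. Let $\D$ be a central division algebra of degree $d\ge2$, and let $c$ generate a separable maximal subfield. For $r\ge2$ the element $\diag(c,1,\dots,1)\in GL_r(\D)$ occurs in line (a). It has $d+1$ eigenvalues, whereas a spherical class has at most two. Over imperfect fields there are also new unipotent classes. If $p=d=3$ and $c\in\D\setminus k$ satisfies $c^3\in k$, then $\diag(c,c)\in PGL_2(\D)$ is unipotent of Jordan type $(3,3)$ and occurs in line (b).
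\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lift}]
The last assertion follows by applying the first to $\nu$ and $-\nu$. We may assume that $\nu$ is a cocharacter of $T$. Fix a $W$-invariant positive definite integral form on the cocharacters of $T$. It attaches to each cocharacter $\eta$ a character $\eta^*$ of $T$, which extends to $C(\eta)$ and depends linearly on $\eta$.

Put $\tau_0=\Lim_\nu\tau\in\dot wL$, and suppose $u\notin P(\nu)$. Write $u=\prod x_\alpha(c_\alpha)$, and let
$$r=\max\{-\langle\alpha,\nu\rangle/\langle\alpha,\lambda\rangle\mid c_\alpha\ne0\}>0 .$$
After replacing $\nu$ by a multiple, $r$ is an integer. Put $\eta=\nu+r\lambda$, $M=C(\eta)$ and $Y=U^-\cap M$. Then $u_0=\Lim_\eta u$ exists and is a non-trivial element of $U\cap M$. Since $r>0$, we have
\begin{equation}\label{incl}
U^-\cap P(\eta)\subset U(\nu).
\end{equation}

Let $Y^\circ=\{g\in Y\mid u_0g\in U^-LU\}$, an open neighbourhood of $1$ in $Y$. Let $g\in Y^\circ$. The set $U^-LU\cong U^-\times L\times U$ is open and $\eta$-stable, and $\Lim_\eta(ug)=u_0g$. Hence $ug=v^-av$, where $v^-\in U^-$, $a\in L$ and $v\in U$ all lie in $P(\eta)$. The element $a_0=\Lim_\eta a=\Lim_\nu a$ is the $L$-component of $u_0g$.

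Consider
$$y=g^{-1}xg\,v^{-1}=g^{-1}\tau v^-a .$$
It lies in $\overline\Omega$, and $\Lim_\nu y=\tau_0a_0\in\dot wL$ by (\ref{incl}). Since $\Omega$ is open in $\overline\Omega$, both $y$ and $g^{-1}xg$ lie in $\Omega$. Admissibility now gives
$$\chi(\tau_0a_0)=\chi(\pi(y))=\chi(\pi(g^{-1}xg))=\chi(\tau).$$

By (F1) applied to $C(\nu)$, the function $g\mapsto\nu^*(a_0)$ takes finitely many values on $Y^\circ$, so it is constant. Also $\eta^*(a_0)=1$, because $a_0$ is a product of unipotent elements of $M$. On $L\cap M$ we have $\eta^*=\nu^*+r\lambda^*$. Hence $\lambda^*(a_0)$ is constant on $Y^\circ$.

The function $v^-av\mapsto\lambda^*(a)$ on $U^-LU$ is a highest weight matrix coefficient. It extends to a regular function $\Delta$ on $G$ which vanishes exactly outside $U^-LU$. We have shown that $\Delta(u_0g)$ is a non-zero constant on $Y^\circ$, hence on $Y$. So $u_0$ maps the open $Y$-orbit in $M/(Q\cap M)$ into itself, and therefore stabilizes it. The stabilizer of this orbit is $P(-\lambda)\cap M$, which meets $U$ trivially. Thus $u_0=1$, a contradiction.
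\end{proof}

\end{document}
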